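\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The logistic function method for travelling waves of arbitrary speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logistic function method gives the front of the Fisher equation at the single speed $5/\sqrt6$. This restriction is removed. For a class of equations of arbitrary order, which includes the Fisher equation at every nonzero speed, the wave is shown to be a uniformly convergent series in the logistic function with explicit coefficients. It is proved that the Fisher front of speed $c\ge2$ is the square of an average of logistic functions if and only if $c\ge5/\sqrt6$, and a continuous product of logistic functions if and only if $c\le5/\sqrt6$. Analogous statements hold for the nonlinearity $u-u^m$. The exact strip of analyticity of every front is found. Finite logistic formulae enclosing the front with any prescribed accuracy are obtained.
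\end{abstract}

\section{Introduction}

Kudryashov's method \cite{K88,K12} seeks travelling waves as polynomials in the logistic function
\[
Q(z)=\frac1{1+e^z}.
\]
More general algorithms treat several Laurent branches and elliptic solutions, and for many equations they give all meromorphic solutions \cite{Er,DK}. A recent review is Ref.~\cite{CMNW}. However, a nonintegrable equation usually has such solutions only at special values of its parameters.

The standard example is the generalized Fisher equation $u_t=u_{xx}+u-u^m$, where $m\ge2$ is an integer. Its waves $u=y(z)$, $z=x-ct$, satisfy
\begin{equation}\label{F}
y''+c\,y'+y-y^m=0 .
\end{equation}
For every $c\ge2$ there is a decreasing front from $1$ to $0$, unique up to translation \cite{KPP}. Let $\lambda$ be the positive root of $\lambda^2+c\lambda=m-1$. The known closed form \cite{AZ,Kal} is
\begin{equation}\label{AZ}
y=Q(\lambda z+z_0)^{2/(m-1)}\qquad\text{at}\qquad c=c_*=\frac{m+3}{\sqrt{2(m+1)}} .
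\end{equation}
For $m=2$ this is the front obtained in Ref.~\cite{K12}. Since $c_*>2$, the formula misses even the minimal speed. At other speeds one has expansions in $1/c$ \cite{Can,Kog} and series in exponentials, which converge only on a half-line.

The purpose of this paper is to extend the method to all speeds. Our main result, Theorem~\ref{T2}, says that \eqref{AZ} is the common special case of two exact representations with positive measures $\sigma$ and $\nu$:
\begin{align}
y(z)&=\Big[\int Q(\lambda z+\log s)\,d\sigma(s)\Big]^{2/(m-1)}, && c\ge c_*, \label{sum}\\
y(z)&=\exp\int\log Q(\lambda z+\log s)\,d\nu(s), && 2\le c\le c_* . \label{prod}
\end{align}
The moments of these measures are given by a recurrence. This leads to finite formulae with guaranteed errors (Theorem~\ref{T3}). Before that we prove that the original ansatz with infinitely many terms converges on the whole line for a class of equations of arbitrary order (Theorem~\ref{T1}).

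Let us name the earlier ideas that we use. Series in a real exponential underlie the method of Ref.~\cite{Her}, and were applied to a related KPP problem in Ref.~\cite{BBHM}. Our re-expansion is the Euler transformation, which Hunter \cite{Hun} applied to the Lane--Emden equation. The integral equation \eqref{BH} below, and the fact that its solution is a Laplace transform, are known in the theory of age-dependent branching processes \cite{Ken,BH}. For $m=2$, branching Brownian motion represents $1-y$ as a Laplace transform in $e^{-\mu z}$, where $\mu=(c-\sqrt{c^2-4})/2$ \cite{McK,Nev}. This gives analyticity for $|\Im z|<\pi/(2\mu)$. We show that the exact strip is $|\Im z|<\pi/\lambda$, which is more than twice as wide. To our knowledge this strip and the representations \eqref{sum}, \eqref{prod} are new.

\section{Algorithm of the extended method}

\emph{The first step: reduction to the standard form.}

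We write the equation for the travelling wave as
\begin{equation}\label{E}
L(D)\,y=g(y),\qquad D=\frac d{dz},\qquad g(y)=\sum_{l=2}^m g_l\,y^l .
\end{equation}
We assume that $g_l\ge0$, $g(1)=1$, and that $L$ is a real polynomial of degree $n\ge1$ with $L(0)=1$ and all roots in the open left half-plane. Let $-\mu$ be the largest real part of a root, and let $d$ be the largest multiplicity of a root with this real part. Define $K$ by $\int_0^\infty e^{-st}K(t)\,dt=1/L(s)$. We require one of two conditions:
\begin{itemize}
\item[(A)] $K\ge0$;
\item[(B)] $L(s)=s^2+cs+1$ with $c>0$, and $g(y)=y^2$.
\end{itemize}
Condition (A) holds whenever all roots of $L$ are real, since $K$ is then a convolution of exponential densities. In particular it holds for Eq.~\eqref{F} with $c\ge2$.

\emph{The second step: calculation of the exponent.}

The coefficients of $L$ are positive and $g'(1)\ge2$. Hence the equation $L(\lambda)=g'(1)$ has exactly one positive root. We put $w=e^{\lambda z}$.

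\emph{The third step: solution of a triangular system.}

Let $[w^j]$ denote the coefficient of $w^j$. We set $b_0=b_1=1$ and
\begin{equation}\label{rec}
b_j=\frac{[w^j]\,g\big(b_0+b_1w+\dots+b_{j-1}w^{j-1}\big)}{L(j\lambda)-L(\lambda)},\qquad j\ge2 .
\end{equation}
All $b_j$ are positive, and $\phi(w)=\sum_j b_j(-w)^j$ is a formal solution of Eq.~\eqref{E}. The choice $b_1=1$ fixes the translation. Let $R$ be the radius of convergence of $\phi$.

\emph{The fourth step: passage to the logistic function.}

We choose $h>0$ and put $p=1-Q(\lambda z-\log h)$, so that $w=hp/(1-p)$. Expanding $\phi$ in powers of $p$ we get
\begin{equation}\label{ser}
\begin{gathered}
y(z)=1+\sum_{j=1}^\infty a_j\,\big[1-Q(\lambda z-\log h)\big]^j,\\
a_j=\sum_{i=1}^j\binom{j-1}{i-1}(-h)^i\,b_i .
\end{gathered}
\end{equation}

\begin{theorem}\label{T1}
Assume (A) or (B). Then $1/(m-1)\le R<\infty$, and $\phi(e^{\lambda z})$ continues to a solution $y$ of Eq.~\eqref{E} on $\mathbb R$ with $y(-\infty)=1$ and $y(+\infty)=0$. If $0<h<2R$, in particular if $h=1/(m-1)$, then
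\[
a_j=O\big(j^{-1-\mu/\lambda}\log^{d-1}j\big),
\]
and series \eqref{ser} converges to $y$ absolutely and uniformly on $\mathbb R$. If $h>2R$, the series diverges for all large $z$.
\end{theorem}

\begin{proof}
1. \emph{The radius.} Convexity of $L$ on $[0,\infty)$ gives
\[
L(j\lambda)-L(\lambda)\ge(j-1)(g'(1)-1).
\]
For $i\ge2$ the ratio $\binom li/(l-1)$ is nondecreasing in the integer $l\ge2$. So the coefficient of $v^i$ in $g(1+v)$ is at most $(g'(1)-1)\binom mi/(m-1)$. Hence
\[
(m-1)(j-1)\,b_j\le[w^j]\big(b_0+\dots+b_{j-1}w^{j-1}\big)^m .
\]
With equality, this is the recurrence for the coefficients of $B=(1-(m-1)w)^{-1/(m-1)}$, because $B+(m-1)wB'=B^m$. Thus $R\ge1/(m-1)$.

On the other hand $b_{2j}\ge b_j^2/L(2j\lambda)$. So $2^{-r}\log b_{2^r}$ is bounded below, and $R<\infty$. By Pringsheim's theorem, $w=-R$ is a singular point of $\phi$.

2. \emph{Case (A).} On the maximal real interval of existence we have
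\begin{equation}\label{BH}
\phi(w)=\int_0^\infty K(t)\,g\big(\phi(we^{-\lambda t})\big)\,dt .
\end{equation}
Indeed, the difference of the two sides solves $L(D)v=0$ and is bounded as $z\to-\infty$, so it vanishes.

For small $w>0$ we have $0<\phi<1$. Since $K$ is a probability density, \eqref{BH} excludes a first point where $\phi$ equals $0$ or $1$. The derivatives $y^{(i)}=K^{(i)}*g(y)$, $i<n$, are then bounded, and the solution is global.

Put $\psi_j=(-1)^j\phi^{(j)}$, so that $\psi_j(0)>0$. By the Leibniz rule, $(-1)^j(g\circ\phi)^{(j)}$ is a nonzero polynomial in $\psi_0,\dots,\psi_j$ with nonnegative coefficients. If $\psi_0,\dots,\psi_{j-1}$ are positive on $[0,\infty)$, then differentiating \eqref{BH} $j$ times excludes a first zero of $\psi_j$. Therefore $\phi$ is completely monotone. Its limit $\ell\in[0,1)$ satisfies $\ell=g(\ell)\le\ell^2$, so $\ell=0$. The convolution formulae show that $Y=(y,\dots,y^{(n-1)})\to0$ as $z\to+\infty$.

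3. \emph{Case (B).} The energy $\frac12y'^2+\frac12y^2-\frac13y^3$ has derivative $-cy'^2$ and decreases from the value $1/6$. Hence $-1/2<y<1$, the solution is global, and $Y\to0$ by LaSalle's principle.

The positive function $\chi=(1-\phi)/w$ satisfies the Lane--Emden equation $w\chi_{ww}+(\theta+2)\chi_w=-\theta\chi^2$ with $\theta=\lambda^{-2}$. Thus
\[
-\chi_w(w)=\theta\int_0^1t^{\theta+1}\chi(tw)^2\,dt .
\]
Induction on the order of the derivative shows that $\chi$ is completely monotone.

4. \emph{Analytic continuation.} By Bernstein's theorem, $\phi$ in case (A), or $\chi$ in case (B), is the Laplace transform of a positive measure on $[0,\infty)$. Its moments are $j!\,b_j$ or $j!\,b_{j+1}$, so it integrates $e^{rt}$ for all $r<R$. In both cases $\phi$ is therefore holomorphic for $\Re w>-R$.

Since $Y\to0$ and $g(y)=O(y^2)$, stability by linearization gives $Y(\xi)=O(e^{-3\mu\xi/4})$ as $\xi\to+\infty$. Variation of constants improves this to $O(\xi^{d-1}e^{-\mu\xi})$. By Gronwall's inequality on vertical segments, the solution continues with the same bound to $|\Im z|\le\pi/\lambda$ for large $\Re z$. So $\phi$ is also holomorphic for large $|w|$ with $|\arg w|<\pi$, and there $\phi=O(|w|^{-\mu/\lambda}\log^{d-1}|w|)$.

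5. \emph{The coefficients.} The map $p\mapsto hp/(1-p)$ sends $\{|p|\le1,\ p\ne1\}$ onto $\Re w\ge-h/2$. If $h<2R$, the function $F(p)=\phi(hp/(1-p))$ is thus holomorphic in $\{|p|<1+\varepsilon\}\setminus[1,\infty)$ for some $\varepsilon>0$.

For a function holomorphic in such a domain, the transfer theorem \cite{FO} states that the bound $O(|1-p|^{A}|\log|1-p||^{B})$ at $p=1$ implies the bound $O(j^{-1-A}\log^Bj)$ for the Taylor coefficients. This gives the estimate for $a_j$. Uniform convergence follows because $0<p<1$ for real $z$.

If $h>2R$, the singular point $w=-R$ corresponds to $p=-R/(h-R)\in(-1,0)$. The radius of convergence of $F$ is then less than one.
\end{proof}

\emph{Remark 2.1.} If the wave is a polynomial in $Q(\lambda z-\log h)$, then $h=R$ and series \eqref{ser} terminates. For example, the identity $(1+D/r)Q^r=Q^{r+1}$ shows that $y=Q^n$ solves $\prod_{r=n}^{2n-1}(1+D/r)\,y=y^2$. Theorem~\ref{T1} allows the numbers $n,\dots,2n-1$ to be replaced by arbitrary positive numbers.

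\emph{Remark 2.2.} A weaker statement holds for any polynomial autonomous equation solved for $y^{(n)}$, by Poincar\'e's classical device of conformal mapping. Suppose that $Y$ is bounded on $\mathbb R$, and that near $-\infty$ the solution is a convergent power series $\phi(e^{\lambda z})$ with $\lambda>0$. By Cauchy's existence theorem, $\phi$ is holomorphic in the union of a disc $|w|<r$ and a sector $|\arg w|<\varepsilon$. Put $p=1-Q(\lambda z-\log h)^l$. The disc $|p|<1$ is mapped into the sector $|\arg(w+h)|<\pi/(2l)$, which lies in this union if $l>\pi/(2\varepsilon)$ and $h$ is small. The series in $p$ then converges for all real $z$, but $l$ and $h$ are not explicit.

\section{Application of the method to the Fisher equation}

For Eq.~\eqref{F} with $m=2$ and any $c>0$, recurrence \eqref{rec} reads
\begin{equation}\label{recF}
b_j=\frac1{(j-1)(1+j\lambda^2)}\sum_{i=1}^{j-1}b_ib_{j-i},\qquad \lambda=\frac{\sqrt{c^2+4}-c}2 ,
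\end{equation}
and one may take $h=1$. Since the energy decreases, every bounded nonconstant real solution goes from the saddle $y=1$ to $y=0$. The branch of the unstable manifold with $y>1$ is unbounded. So, up to translation and reflection, series \eqref{ser} gives all bounded nonconstant waves of nonzero speed. These include the oscillating waves with $c<2$, which are the undular bores of the Korteweg--de Vries--Burgers equation.

For monotone fronts much more can be proved.

\begin{theorem}\label{T2}
Let $m\ge2$ be an integer, let $c\ge2$, and let $y=\phi(e^{\lambda z})$ be the front of Eq.~\eqref{F}.
\begin{itemize}
\item[(i)] The front is holomorphic and has no zeros in the strip $|\Im z|<\pi/\lambda$. It is singular at the boundary points $(\log R\pm i\pi)/\lambda$.
\item[(ii)] Representation \eqref{sum} holds with a positive measure $\sigma$ on $(0,\infty)$ if and only if $c\ge c_*$.
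\item[(iii)] Representation \eqref{prod} holds with a positive measure $\nu$ on $(0,\infty)$ if and only if $c\le c_*$.
\end{itemize}
The measures $\sigma$ and $\nu$ are concentrated on $(0,1/R]$ and have masses $1$ and $\mu/\lambda$. Their support is finite only for $c=c_*$.
\end{theorem}

\begin{proof}
We put $k=m-1$ and $z=\xi+i\eta$. Here $c=\mu+1/\mu$ with $0<\mu\le1$, and we put $\delta=1/\mu-\mu$. The function $s(s+c)$ increases for $s\ge0$ and equals $k$ at $s=\lambda$. Evaluating it at $k\mu/2$ and at $\delta$, we find
\begin{equation}\label{equiv}
c\ge c_*\iff\mu^2\le\frac2{m+1}\iff k\mu\le2\lambda\iff\delta\ge\lambda ,
\end{equation}
and the four equalities occur simultaneously.

\medskip
1. \emph{The real axis and the two ends.} The functions $q=-y'/y$ and $U=y^k$ satisfy
\begin{equation}\label{qU}
q'=q^2-cq+1-U,\qquad U'=-kqU .
\end{equation}
On the real axis $q>0$. Also $q<\mu$, since $(D+\mu)y=\int_0^\infty e^{-t/\mu}y(\xi-t)^m\,dt>0$. Near $-\infty$ we have $q'>0$, and the identity $q''=(2q-c)q'+kqU$ excludes a first zero of $q'$. Hence $q'>0$ on $\mathbb R$, and $q(+\infty)=\mu$.

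Let $\Theta=-k\Im\log y$, with $\Theta=0$ on $\mathbb R$. Then
\begin{equation}\label{CR}
\Theta_\xi=k\Im q,\qquad\Theta_\eta=k\Re q,\qquad\partial_\eta\log|y|=\Im q .
\end{equation}
A convergent real power series $f$ satisfies $\Im f(w)=(f'(0)+O(|w|))\Im w$. Since $q=\lambda w+\dots$ and $-\log y=w+\dots$, for large $X$ we have
\begin{equation}\label{left}
\Im q>0,\quad0<\Theta<\pi\qquad(\xi\le-X+1,\ \ 0<\eta<\pi/\lambda).
\end{equation}
The point $(\mu,0)$ is an equilibrium of system \eqref{qU}. By continuous dependence on initial data, for large $X$ the solution $(q,U)$ continues to $\xi\ge X-1$, $|\eta|\le\pi/\lambda$. There $\Re q>0$, and uniformly in $\eta$
\begin{equation}\label{right}
(q,U)\to(\mu,0),\quad\Theta\to k\mu\eta\qquad(\xi\to+\infty).
\end{equation}
In both ends $|\xi|\ge X-1$, $|\eta|\le\pi/\lambda$, the functions $y,y'$ are bounded and $y\ne0$.

Let $H\in(0,\pi/\lambda]$ be the largest number such that $y$ is holomorphic and has no zeros for $|\eta|<H$, and put $S=\{0<\eta<H\}$. We shall use two observations.

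(a) \emph{The functions $q$ and $U$ are never both real at a point of $S$.} Otherwise they would be real on the whole horizontal line through this point, contrary to \eqref{left}.

(b) \emph{If $y,y'$ are bounded in $S$, then $y$ continues to a wider strip.} This follows from Cauchy's existence theorem. If in addition $H<\pi/\lambda$, then $y$ must vanish somewhere on the line $\eta=H$, by the maximality of $H$.

\medskip
2. \emph{The argument of the front for $c\ge c_*$.} We claim that in $S$
\begin{equation}\label{arg}
0<\Theta<2\pi,\qquad\text{and}\qquad\Im q>0\ \text{ wherever }\ \Theta\le\pi .
\end{equation}

Suppose that $\Theta(z_0)=j\pi$ with $z_0\in S$ and $j\in\mathbb Z$. On this level set $U$ is real, so $\Theta_\xi\ne0$ by (a). We follow the level curve downwards from $z_0$ as a graph $\xi=\xi(\eta)$ over a maximal interval $(\eta_1,\Im z_0]$. The sign of $\Im q$ is constant on this curve.

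As $\eta\downarrow\eta_1$, the curve has no limit point in $S$, since the implicit function theorem would prolong it. It has no limit point on $\mathbb R$, since $0<\Theta<\pi$ just above every real point by \eqref{CR}. By \eqref{left} it cannot go to $-\infty$. Therefore $\xi(\eta)\to+\infty$.

In the right end of $S$ we have $\Theta>0$, so $j\ge1$. By \eqref{right} and \eqref{equiv},
\[
j\pi=k\mu\eta_1<k\mu\pi/\lambda\le2\pi .
\]
Thus $j=1$. Moreover $\xi'(\eta)=-\Re q/\Im q$ is negative at some point of the right end. Hence $\Im q>0$ on the whole curve.

It follows that $\Theta$ omits the values $0$ and $2\pi$ in $S$, which gives the first part of \eqref{arg}. On each horizontal line $\Theta$ crosses $\pi$ only upwards, so the set where $\Theta\le\pi$ is a left half-line or the whole line. On this set
\[
\partial_\xi\big(e^{c\xi}|y|^2\Im q\big)=e^{c\xi}|y|^2|U|\sin\Theta\ge0 .
\]
Together with \eqref{left} this gives the second part of \eqref{arg}.

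\medskip
3. \emph{The strip for $c\ge c_*$.} Suppose that $H<\pi/\lambda$. Let $\varepsilon\in(0,\pi)$ be the minimum of $\Theta$ on the segment $\xi=-X$, $H/2\le\eta\le H$. By step 2,
\begin{equation}\label{eps}
\varepsilon\le\Theta<2\pi\qquad(\xi\ge-X,\ \ H/2\le\eta<H).
\end{equation}

Assume first that $M=\max(|y|^{k/2},|y'|^{k/(k+2)})$ is unbounded in $S$. Take maximum points $z_r\in S$ of $M$ on closed strips $|\eta|\le H_r$, where $H_r\uparrow H$. Then $M_r=M(z_r)\to\infty$, $\Im z_r\to H$ and $|\Re z_r|\le X-1$. The functions
\[
v_r(\zeta)=M_r^{-2/k}\,y(z_r+\zeta/M_r)
\]
satisfy $v_r''=v_r^m-cM_r^{-1}v_r'-M_r^{-2}v_r$. For $-M_r\Im z_r\le\Im\zeta\le0$ we have $\max(|v_r|,|v_r'|)\le1$, with equality at $\zeta=0$.

A subsequence converges, together with its first derivatives, on compact subsets of $\Im\zeta\le0$. The limit is a solution $v\not\equiv0$ of $v''=v^m$. By Hurwitz's theorem $v$ has no zeros for $\Im\zeta<0$. By \eqref{eps} a branch of $-\arg v^k$ takes its values in $[\varepsilon,2\pi]$ there.

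The gradient estimate for bounded harmonic functions gives $\hat q=-v'/v=O(1/|\Im\zeta|)$. Cauchy's estimate then gives $v^k=\hat q^2-\hat q'\to0$ as $\Im\zeta\to-\infty$. So $v,v'\to0$, and the first integral $v'^2-\frac2{m+1}v^{m+1}$ is zero. Hence $\hat q'=-\frac k2\hat q^2$ and
\[
v^k=\frac{2(m+1)}{k^2(\zeta-\zeta_0)^2},\qquad\Im\zeta_0\ge0 .
\]
The argument of this function has oscillation $2\pi$ in the lower half-plane. This contradicts the range $[\varepsilon,2\pi]$.

So $y,y'$ are bounded in $S$. By (b), $y$ has a zero $z_0$ on the line $\eta=H$, and this zero is simple by uniqueness for Eq.~\eqref{F}. On a ray $z=z_0+re^{i\omega}$ with $-\pi<\omega<0$ we have $\Im q=r^{-1}\sin\omega+O(1)<0$ for small $r$. By \eqref{arg}, $\pi<\Theta<2\pi$ there.

Along this ray $\Theta\to\Theta_0-k\omega$ as $r\to0$, where $\Theta_0$ is a value of $-k\arg y'(z_0)$ independent of $\omega$. These limits fill an interval of length $k\pi$ inside $[\pi,2\pi]$. This forces $k=1$ and $\Theta_0=\pi$. Then $y(z_0)$ and $y'(z_0)$ are real, so $y$ is real on the line $\eta=H$, contrary to \eqref{left}. We conclude that $H=\pi/\lambda$.

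\medskip
4. \emph{The logarithmic derivative for $2\le c<c_*$.} Put
\[
\beta=\frac{kc}{m+3},\qquad\alpha=c+\beta,\qquad\gamma=\frac{k-\alpha\beta}2=\frac k2\Big(1-\frac{c^2}{c_*^2}\Big)>0,
\]
\[
G=q'+\frac k2\,q^2-\beta q+\gamma .
\]
From \eqref{qU} we get $G'=(2q-\alpha)q'+kq(q^2-cq+1)$. We express $q'$ through $G$ and $q$. The terms in $q^3$ cancel, and the coefficients of $q^2$ and $q$ are $2\beta+k\alpha/2-kc=0$ and $k-2\gamma-\alpha\beta=0$. Therefore
\begin{equation}\label{G}
G'=(2q-\alpha)\,G+\alpha\gamma .
\end{equation}
(At $c=c_*$ this identity gives the known first integral $e^{\alpha z}y^2G$.) Along horizontal lines,
\begin{equation}\label{Im}
\begin{aligned}
(\Im q)_\xi&=(\beta-k\Re q)\Im q+\Im G,\\
(\Im G)_\xi&=2\Re G\,\Im q+(2\Re q-\alpha)\Im G .
\end{aligned}
\end{equation}
We claim that $\Im q>0$ and $\Im G>0$ in $S$.

By \eqref{G}, $G=\gamma+\frac{2\gamma\lambda}{\lambda+\alpha}w+\dots$ in the left end, and $G\to\alpha\gamma/(\alpha-2\mu)>0$ in the right end. Increasing $X$, we may assume that in $S$ we have $\Im G>0$ for $\xi\le-X$ and $\Re G>0$ for $\xi\ge X$. For $\xi\ge X$ the off-diagonal coefficients of the linear system \eqref{Im} are then positive. So on each line the claim propagates from $\xi=X$ to $\xi>X$.

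On $\mathbb R$, Eq.~\eqref{G} excludes a first zero of $G$. The identity $G''=(2q-\alpha)G'+2q'G$ then excludes a first zero of $G'$. Since $q',G'>0$ on $[-X,X]$, the claim holds on all lines sufficiently close to $\mathbb R$.

If the claim fails, compactness of $[-X,X]$ gives a lowest line in $S$ on which it fails. On this line $\Im q\ge0$ and $\Im G\ge0$, and at some point $z_0$ one of them vanishes together with its $\xi$-derivative. If this is $\Im q$, then $q$ and $q'$ are real at $z_0$. So is $U$, contrary to (a). Thus $\Im q(z_0)>0$ and $G(z_0)$ is real, and the second equation of \eqref{Im} gives $G(z_0)=0$. But then $G'(z_0)=\alpha\gamma>0$, so $\Im G<0$ just below $z_0$. This contradiction proves the claim.

\medskip
5. \emph{The strip for $2\le c<c_*$.} Suppose that $H<\pi/\lambda$. By \eqref{qU} and \eqref{Im},
\[
\partial_\xi\Big(\frac{e^{-\beta\xi}\Im q}{|U|}\Big)=\frac{e^{-\beta\xi}\Im G}{|U|}>0 .
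\]
By \eqref{left}, $\Im q/|U|$ has a positive minimum on the segment $\xi=-X$, $H/2\le\eta\le H$. Hence $|U|\le C\Im q$ for $|\xi|\le X$, $H/2\le\eta<H$. Using \eqref{CR} and \eqref{right} we obtain
\[
\int_{-X}^X|U|\,d\xi\le C\int_{-\infty}^\infty\Im q\,d\xi=C\mu\eta .
\]
Gronwall's inequality for the equation $y''+cy'+(1-U)y=0$, regarded as linear, shows that $y,y'$ are bounded in $S$. By \eqref{CR} we also have $|y(\xi+i\eta)|\ge y(\xi)>0$, so $y$ has no zero on the line $\eta=H$. This contradicts (b), and again $H=\pi/\lambda$. Since $\phi$ is singular at $-R$, statement (i) is proved.

\medskip
6. \emph{The representations.} The function $\phi$ is positive on $(-R,0]$. So it is holomorphic and has no zeros in the simply connected domain $\Omega=\mathbb C\setminus(-\infty,-R]$.

We use the classical description of Stieltjes functions \cite[Chapter 7]{SSV} in the following form. Let $f$ be holomorphic in $\Omega$ and positive on $(0,\infty)$, with $f(+\infty)=0$ and $\Im f\le0$ for $\Im w>0$. Then
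\[
f(w)=\int_{(0,1/R]}\frac{d\tau(s)}{1+sw}
\]
for a unique positive measure $\tau$, whose mass is $f(0)$. Note that $1/(1+sw)=Q(\lambda z+\log s)$.

For $c\ge c_*$ we take $f=\phi^{k/2}$. Its argument in the upper half-plane is $-\Theta/2\in(-\pi,0)$, and we get \eqref{sum}.

For $c<c_*$ we take $f=(\mu-q)/\lambda$, regarded as a function of $w$, and use step 4. We get a measure $\nu$ of mass $\mu/\lambda$ such that
\[
-\frac{\phi'(w)}{\phi(w)}=\frac q{\lambda w}=\int\frac{s\,d\nu(s)}{1+sw}.
\]
Integration gives \eqref{prod}. For $c=c_*$ we have $\phi=(1+kw/2)^{-2/k}$, and both representations hold with a point mass.

\medskip
7. \emph{Sharpness of the threshold.} Suppose that \eqref{sum} holds. Then $y^{k/2}\ge C/w$ for $w\ge1$, with $C>0$. Since $\log y\sim-\mu\xi$, this gives $k\mu\le2\lambda$. If $\sigma$ has finite support, then $wy^{k/2}$ has a finite positive limit and equality holds.

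Suppose that \eqref{prod} holds. Differentiating and letting $w\to\infty$, we see that $\nu$ has mass $\mu/\lambda$ and that
\[
r=\mu-q=\lambda\int\frac{d\nu(s)}{1+sw}\ge\frac Cw\qquad(w\ge1).
\]
Since $k\mu=\lambda(\lambda+c)\mu>\lambda$, we have $U/r\to0$. By \eqref{qU}, $-r'/r=\delta+r-U/r\to\delta$. Hence $\delta\le\lambda$, with equality if $\nu$ has finite support. In view of \eqref{equiv}, the proof is complete.
\end{proof}

\section{Application of the method to finite two-sided bounds}

We keep the notation of Section 3 and assume that $c\ge2$, $c\ne c_*$. The moments $\sigma_j$ and $\nu_j$ of the measures follow from recurrence \eqref{rec}, because
\[
\phi^{k/2}=\sum_{j\ge0}\sigma_j(-w)^j,\qquad\log\phi=\sum_{j\ge1}\frac{\nu_j}j(-w)^j,\qquad\nu_0=\frac\mu\lambda .
\]

Let $y_N^-$ be obtained from \eqref{sum} or \eqref{prod} by replacing the integral with its Gauss quadrature with $N$ nodes. Let $y_N^+$ be obtained from the Radau quadrature with the node $0$ and $N$ further nodes. These rules exist for all $N\ge1$, since the support is infinite. Their nodes $s_i$ lie in $[0,1/R]\subset[0,k]$, and their weights $A_i$ are positive. Both are found algebraically from the moments of order at most $2N$ \cite{Gau}. So $y_N^\pm$ are finite expressions of the form
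\[
\Big[\sum_i\frac{A_i}{1+s_ie^{\lambda z}}\Big]^{2/k}\quad(c>c_*),\qquad\qquad\prod_i\big(1+s_ie^{\lambda z}\big)^{-A_i}\quad(c<c_*).
\]

\begin{theorem}\label{T3}
We have $y_N^-<y<y_N^+$ on $\mathbb R$, and $y_N^\pm\to y$ uniformly on $\mathbb R$. With
\[
\rho=\frac{\sqrt{1+ke^{\lambda z}}-1}{\sqrt{1+ke^{\lambda z}}+1},
\]
the gap satisfies
\begin{align*}
(y_N^+)^{k/2}-(y_N^-)^{k/2}&\le4\rho^{2N}, && c>c_*,\\
\log\frac{y_N^+}{y_N^-}&\le\frac{2\mu}{\lambda}\,\frac{\rho^{2N}}{N(1-\rho)}, && 2\le c<c_* .
\end{align*}
\end{theorem}

\begin{proof}
The integrand is $f(s)=1/(1+sw)$ or $f(s)=-\log(1+sw)$. In both cases $(-1)^jf^{(j)}>0$ for $j\ge1$. The integral minus the Gauss sum is a positive multiple of a value of $f^{(2N)}$. The integral minus the Radau sum is a positive multiple of a value of $f^{(2N+1)}$ \cite{Gau}. This gives the enclosure.

Put $s=k(1+\cos\vartheta)/2$. Then $1+sw=|1+\rho e^{i\vartheta}|^2/(1-\rho)^2$, and
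\begin{align*}
\frac1{1+sw}&=\frac{1-\rho}{1+\rho}\Big(1+2\sum_{j\ge1}(-\rho)^j\cos j\vartheta\Big),\\
-\log(1+sw)&=2\log(1-\rho)+2\sum_{j\ge1}\frac{(-\rho)^j}j\cos j\vartheta .
\end{align*}
The terms with $j<2N$ form a polynomial in $s$ on which both rules are exact. The remainders are bounded by $2\rho^{2N}$ and $\rho^{2N}/(N(1-\rho))$ respectively. Multiplying by twice the mass of the measure gives the estimates.

Thus the convergence is uniform on every half-line $z\le z_1$. All the functions are positive and decreasing and $y(+\infty)=0$, so it is uniform on $\mathbb R$.
\end{proof}

As an example, take the Fisher front of minimal speed, $m=2$ and $c=2$. Here $\mu=1$ and $\lambda=\sqrt2-1$. We have $\nu_0=\sqrt2+1$, $\nu_1=1$, and by \eqref{recF} $\nu_2=2b_2-1=(8\sqrt2-3)/17$. For $N=1$ and all real $z$ we obtain
\[
\Big(1+(\sqrt2-1)\,e^{\lambda z}\Big)^{-(\sqrt2+1)}<y(z)<\Big(1+\frac{8\sqrt2-3}{17}\,e^{\lambda z}\Big)^{-(8\sqrt2+3)/7}.
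\]

\section{Merits and demerits of the method}

The first merit of the extended method is that it works on open sets of parameters and does not require the solution to be meromorphic. For the Fisher equation it gives all bounded waves of nonzero speed.

The second merit is that the overdetermined nonlinear algebraic system is replaced by the triangular recurrence \eqref{rec}. Convergence is proved, and for the fronts of Eq.~\eqref{F} every finite stage gives an upper and a lower bound.

The third merit is that the exceptional speed $c_*$ acquires a meaning for the whole family of fronts. It is the exact boundary between sums and products of logistic functions.

The method also has demerits. For $c\ne c_*$ the measures are given by their moments and not in closed form. The explicit Theorem~\ref{T1} needs condition (A) or (B), so it does not cover the seventh order equation of Ref.~\cite{K12}. Outside this class we have only Remark~2.2. Finally, for the oscillating Fisher waves with $0<c<2$ our proof gives analyticity for $|\Im z|\le\pi/(2\lambda)$, and we have not determined the exact strip.

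\end{document}
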